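# Optimal growth of primitives of differential forms in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikorav proved Gromov's prediction that, on a quasihomogeneous manifold with $H_1=0$, bounded exact 2-forms have primitives of a smallest possible growth rate, namely the real filling area function divided by $R$. We extend this comparison to every degree, assuming Euclidean filling in lower degrees and a condition weaker than finite Nagata dimension. The comparison is sharp for regularly growing filling functions, and within a logarithm otherwise. We also obtain primitives of optimal growth in degree 2 without homogeneity, in every degree in the sublinear range, and in top degree on all infinite regular coverings of closed oriented manifolds. Finally, we show that Gromov's smallest cofilling function can fail to exist in every degree $q\ge3$.

## 1. Introduction

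Let $V$ be a connected complete Riemannian manifold with base point $o$. Write $|x|=d(o,x)$ and $B(R)=\{|x|\le R\}$. Forms are smooth and are measured by their comass. Throughout, $q\ge2$ and $k=q-1$. The letter $C$ denotes constants that may change from line to line. We write $f\preceq g$ if $f(R)\le Cg(CR)+C$ for $R\ge1$, and $f\asymp g$ if $f\preceq g\preceq f$.

The following definitions are due to Gromov [G2] and Sikorav [S2].

- A nondecreasing $f$ is a *cofilling function* in degree $q$ if every exact $q$-form with $|\omega|\le1$ has a primitive with $|\tau(x)|\le f(|x|)$.
- $\mathrm{Cof}_q(R)$ is the infimum of the numbers $A$ such that every such $\omega$ has a primitive on $V$ with $|\tau|\le A$ on $B(R)$.

Every cofilling function is at least $\mathrm{Cof}_q$. We therefore assume that $\mathrm{Cof}_q$ is finite; on regular coverings of closed manifolds this is automatic (Lemma 4).

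We say that $V$ **has optimal primitives in degree $q$** if some cofilling function satisfies $f\preceq\mathrm{Cof}_q$. Such an $f$ is the smallest cofilling function up to equivalence.

### Known results

Sikorav [S2] proved that weighted isoperimetric inequalities yield primitives with the corresponding bounds. He deduced the following. Suppose that $H_1(V;\mathbb R)=0$ and that $V$ is quasihomogeneous, for instance a regular covering of a closed manifold. Then:

- **(I)** $\mathrm{Cof}_2(R)\asymp\mathbb R\mathrm{FA}(R)/R$, where $\mathbb R\mathrm{FA}$ is the real filling area function;
- **(II)** $V$ has optimal primitives in degree 2.

His proofs cut cycles into loops and are specific to degree 2. By Li–Manin [LM], real fillings cannot be replaced by integral ones in (I).

In higher degrees, the best results I know are these.

- Polynomial filling functions in all degrees give polynomial weighted fillings, without sharp exponents (Ji–Ramsey [JR]).
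- In finite Nagata dimension, Euclidean isoperimetric inequalities imply coning inequalities (Basso–Wenger–Young [BWY]). This is the Euclidean case of one half of (I).
- Linear filling holds in Hadamard spaces of finite asymptotic Nagata dimension, at and above the asymptotic rank (Peteranderl [P]).
- On an infinite regular covering of a closed oriented manifold, the volume form has a primitive of linear growth (Żuk [Z], with [S1]). Nowak–Špakula [NS] obtained lower bounds from isoperimetric and isodiametric profiles.

### New results

Let $V$ be a regular covering of a closed manifold, and let $X$ be the lift of a smooth triangulation. Its vertices carry the graph metric, and its chains carry the $\ell^1$ norm $\|\cdot\|$. Let $\mathrm{Fill}(S)$ be the infimum of $\|T\|$ over real chains with $\partial T=S$. When $H_k(V;\mathbb R)=0$, put
$$\mathrm{FV}_q(v)=\sup\{\mathrm{Fill}(z): z\text{ an integral $k$-cycle},\ \|z\|\le v\},\qquad \Phi(R)=\frac{\mathrm{FV}_q(R^k)}{R^k}.$$
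For $q=2$, $\Phi$ is the simplicial version of $\mathbb R\mathrm{FA}(R)/R$. We use two hypotheses.

**(E)** For $1\le j<k$, every integral $j$-cycle $z$ bounds an integral chain of norm at most $C\|z\|^{(j+1)/j}$.

**(N)** For each $s\ge1$ and each vertex $x$ there is a probability measure $\mu_s(x)$ on the vertices within distance $Cs$ of $x$, such that $\|\mu_s(x)-\mu_s(y)\|\le C/s$ for adjacent $x,y$.

Condition (E) imposes no bound on the filling of $k$-cycles. Condition (N) follows from finite asymptotic Nagata dimension. Indeed, take a cover by sets $U$ of diameter at most $Cs$ such that each $s$-ball meets boundedly many of them. Choose $y_U\in U$ and normalize $\sum_U(1-d(x,U)/s)_+\,\delta_{y_U}$.

**Theorem 1 (Gromov's comparison in all degrees).** *Let $V$ be a regular covering of a closed manifold with $H_k(V;\mathbb R)=0$, satisfying (E) and (N). Then:*

*(a) $V$ has optimal primitives in degree $q$.*

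*(b) $\Phi(R)\preceq\mathrm{Cof}_q(R)\preceq\sum_{1\le2^i\le R}\Phi(2^i)\preceq\Phi(R)\log(2R)$.*

*(c) Suppose $\Phi$ is bounded, or $\Phi\asymp g>0$ with $g(R)/R^\varepsilon$ nondecreasing for some $\varepsilon>0$. Then*
$$\mathrm{Cof}_q(R)\asymp\frac{\mathrm{FV}_q(R^{q-1})}{R^{q-1}}.$$

*Moreover, for $\alpha\ge1$, we have $\mathrm{FV}_q(v)=O(v^\alpha)$ if and only if there is a cofilling function that is $O(R^{(q-1)(\alpha-1)})$.*

**Theorem 2 (optimal primitives).** *A complete manifold $V$ has optimal primitives in degree $q$ in each of the following cases.*

*(a) There is $L\ge1$ such that, for every $R\ge1$, every closed $k$-form $\beta$ on $V$ has a primitive $\eta$ with $\sup_{B(R)}|\eta|\le LR\sup_{B(LR)}|\beta|$.*

*(b) $\limsup_{R\to\infty}\mathrm{Cof}_q(R)/R<1/6$.*

*(c) $V$ is an infinite regular covering of a closed oriented $q$-manifold.*

*In case (c), let $J(R)$ be the maximum of $|A|/|\partial A|$ over nonempty subsets $A$ of the $R$-ball in a Cayley graph of the deck group, where $\partial A$ is the edge boundary. Then $\mathrm{Cof}_q\asymp J$, and $J$ is the optimal growth rate of a primitive of the volume form.*

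For $q=2$ and $H_1(V;\mathbb R)=0$, hypothesis (a) holds with $L=1$ and $\eta(x)=\int_o^x\beta$. Thus Sikorav's statement (II) holds without quasihomogeneity.

In higher degrees, some extra hypothesis is unavoidable.

**Theorem 3 (failure in every degree $q\ge3$).** *For every $q\ge3$ there is a closed Riemannian manifold whose universal covering $V$ is $q$-connected and has the following properties.*

*(a) $\mathrm{Cof}_q(R)\asymp R$.*

*(b) Some bounded exact $q$-form has no primitive of polynomial growth.*

*(c) There is no smallest cofilling function in degree $q$, even up to equivalence.*

In particular, "$<1/6$" in Theorem 2(b) cannot be replaced by "$<\infty$".

I do not know whether (N), which is unnecessary for $q=2$, can be dropped from Theorem 1. Nor do I know whether the logarithm in Theorem 1(b) can occur for irregular $\Phi$.

## 2. Forms and chains

We use three known results.

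**(D1)** [S2, Theorem 1]. Let $\omega$ be a $q$-form and let $\varphi\ge0$ be continuous. Suppose $\int_T\omega\le\sup\{\int_{\partial T}\alpha:|\alpha|\le\varphi\}$ for all real smooth singular chains $T$. Then $\omega$ has a primitive with $|\tau|\le\varphi+1$.

**(D2)** [S1, Theorem 1.1]. Suppose $V$ has a triangulation of bounded geometry, $\omega$ is closed, and $\varphi\ge0$ is continuous. Suppose $|\int_T\omega|\le\sum_\Delta|\partial T(\Delta)|\int_\Delta\varphi$ for all simplicial chains $T$. Then $\omega$ has a primitive with $|\tau(x)|\le C\max_{B(x,C)}(|\omega|+\varphi)$.

**(D3)** [Wh, Chapter IV]. Integration over simplices has a right inverse $\mathcal W$, which is a local cochain map into smooth forms. On a regular covering of a closed manifold it can be chosen equivariant. It is then bounded for the supremum norms.

Now let $X$ be a connected cell complex with a free cocompact action and a base vertex $o$. Let $|\Delta|$ be the largest distance from $o$ to a vertex of the cell $\Delta$. In $X$, the ball $B(R)$ consists of the cells with $|\Delta|\le R$. Put
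$$c(R)=\sup\{\mathrm{Fill}(S): S\text{ a real $k$-boundary supported in }B(R),\ \|S\|\le1\}.$$
This is finite, since these boundaries form a finite-dimensional space. Call a nondecreasing $f\ge0$ a *filling weight* if
$$\mathrm{Fill}(S)\le\sum_\Delta|S(\Delta)|\,f(|\Delta|)\quad\text{for all real $k$-boundaries }S.$$

**Lemma 4.** *Let $X$ be the lifted triangulation of a regular covering $V$ of a closed manifold. Then $\mathrm{Cof}_q\asymp c$. For each filling weight $f$ there is a cofilling function $\preceq f$. For each cofilling function $f$ there is a filling weight $\preceq f$.*

*Proof.* Let $S=\partial T$. By Hahn–Banach there is a $k$-cochain $u$ with $u(S)=\mathrm{Fill}(S)$ and $|\delta u|\le1$. The form $\omega=d\mathcal Wu$ satisfies $|\omega|\le C$. Every primitive $\tau$ of it satisfies
$$\mathrm{Fill}(S)=\int_T\omega=\int_S\tau .$$
This proves $c\preceq\mathrm{Cof}_q$ and the last assertion.

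Conversely, let $\omega$ be exact with $|\omega|\le1$. The functional $u(\partial T)=\int_T\omega$ is well defined on boundaries, and $|u|\le C\,\mathrm{Fill}$. If $f$ is a filling weight, apply (D2) to the piecewise linear $\varphi$ with value $Cf(|y|+1)$ at each vertex $y$. This gives a cofilling function $\preceq f$.

Finally fix $R$. On boundaries supported in $B(R)$, the functional $u$ has norm at most $Cc(R)$. Extend this restriction, with the same norm, to all $k$-chains in $B(R)$. The extension agrees with $u$ where both are defined, so the two have a common extension to a cochain $\tilde u$. Apply (D2) to the piecewise linear $\varphi$ with $\varphi(y)=C\max_{\Delta\ni y}|\tilde u(\Delta)|$. This gives $\mathrm{Cof}_q\preceq c$. ∎

**Lemma 5.** *Let $X,Y$ be $k$-connected free cocompact $G$-complexes. Then $c_X\asymp c_Y$, and for each filling weight $f$ of one there is a filling weight $\preceq f$ of the other.*

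*Proof.* Both chain complexes are partial free resolutions of $\mathbb Z$. So there are equivariant chain maps $\alpha:C_*(X)\to C_*(Y)$ and $\beta:C_*(Y)\to C_*(X)$ in degrees at most $q$, and an equivariant homotopy between $\beta\alpha$ and the identity in degrees at most $k$. By cocompactness these maps are $\ell^1$-bounded and distort distances from the base point at most affinely. Hence $\mathrm{Fill}_X(S)\le C\,\mathrm{Fill}_Y(\alpha S)+C\|S\|$. The claims follow from this inequality and the symmetric one. ∎

We shall often truncate a simplicial $j$-chain $S$, where $j\ge1$. Fix a vertex $x$. Let $S_r$ be the restriction of $S$ to the simplices whose vertices are all within distance $r\in\mathbb N$ of $x$, and put $m(r)=\|S_r\|$. If $\partial S$ has no simplex in that ball, then
$$\|\partial S_r\|\le(j+1)\,\big(m(r+1)-m(r)\big).\tag{1}$$
Indeed, $\partial S_r$ must be cancelled by faces of simplices of $S_{r+1}-S_r$.

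## 3. Proof of Theorem 1

Steps 1 and 2 adapt the cutting argument of Gromov [G1] and Wenger [We]. The approximation at all scales in Steps 3 and 4 follows ideas of Young [Y] and [BWY]. We anchor the approximations at the base point, which gives a single contraction with weighted bounds.

### Step 1. Minimal fillings stay near their boundary

Let $l\ge2$, and let $m\ge1$ be nondecreasing on $\{1,\dots,\rho\}$. Then
$$m(r)\le C\big(m(r+1)-m(r)\big)^{l/(l-1)}\ \text{ for all }r<\rho\quad\Longrightarrow\quad\rho\le C'm(\rho)^{1/l}.\tag{2}$$
Indeed, the hypothesis gives $m(r+1)\ge m(r)(1+\epsilon\, m(r)^{-1/l})$ for a fixed $\epsilon>0$. So $m^{1/l}$ increases by a definite amount at each step.

Let $2\le l\le k$, and let $T$ be an integral $l$-chain of least norm for its boundary. Each truncation of $T$ also has least norm for its boundary. Apply (E), (1) and (2) to the truncations around any vertex of $T$. This shows that $T$ lies within distance $C\|T\|^{1/l}$ of the support of $\partial T$.

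### Step 2. The lower bound

Let $z\ne0$ be an integral $k$-cycle with $\|z\|\le R^k$. We claim that $z$ is a sum of cycles of diameter at most $CR$ whose norms add up to at most $2\|z\|$.

If $k=1$, take the connected components. If $k\ge2$, truncate $z$ around one of its vertices, and let $T_r$ be an integral filling of $\partial z_r$ of least norm. By (E), (1) and (2), there is $1\le r\le CR$ with $\|T_r\|\le m(r)/3$. By Step 1, the cycle $z'=z_r-T_r$ has diameter at most $CR$. Moreover,
$$\|z'\|\le\tfrac43m(r),\qquad\|z-z'\|\le\|z\|-\tfrac23m(r).$$
The claim follows by induction on $\|z\|$.

Each piece can be translated into $B(CR)$ by a deck transformation. Hence $\Phi(R)\le2c(CR)$, which is the first inequality of (b).

Applying the definition of $\mathrm{FV}_q$ to $\lfloor R^k/\|z\|\rfloor z$ also gives $\mathrm{Fill}(z)\le2\Phi(R)\|z\|$. Thus $\Phi(r)\le2\Phi(R)$ for $r\le R$. This gives the last inequality of (b), and we use it freely below.

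### Step 3. Straight simplices

Let $A_j$ be the $(j+1)$-st exterior power of the real vector space with basis the vertices of $X$. This is the space of oriented $j$-chains of the full simplex on the vertex set. Its $\ell^1$ norm satisfies $\|v\wedge w\|\le\|v\|\|w\|$.

We define a chain map $\sigma:A_j\to C_j(X;\mathbb R)$ for $j\le q$, working with one orientation of each simplex $\Delta$. Put $\sigma\Delta=\Delta$ if $\Delta$ is a simplex of $X$ of dimension at most $k$. Send the other edges to geodesics. For the remaining simplices with $2\le j\le k$, let $\sigma\Delta$ be an integral filling of $\sigma\partial\Delta$ of least norm.

Let $D$ be the diameter of the vertex set of $\Delta$. By (E), Step 1 and induction, for $1\le j\le k$,
$$\|\sigma\Delta\|\le CD^j,\quad\text{and $\sigma\Delta$ lies within distance $CD$ of the vertices of $\Delta$}.\tag{3}$$
For $j=q$, the integral cycle $\sigma\partial\Delta$ has norm at most $CD^k$. We can therefore choose a real filling with
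$$\|\sigma\Delta\|\le CD^k\,\Phi(CD).\tag{4}$$

### Step 4. A contraction with weighted bounds

Put $p_0(x)=\delta_x$. For $i\ge1$ put
$$p_i(x)=(1-\chi_i(x))\,\delta_o+\chi_i(x)\,\mu_{2^i}(x),\qquad\chi_i(x)=\min\{1,(2^{-i}|x|-1)_+\}.$$
Each $p_i(x)$ is a probability measure supported within distance $C2^i$ of $x$. For adjacent $x,y$ we have $\|p_i(x)-p_i(y)\|\le C2^{-i}$. If $i\ge1$ and $|x|\le2^i$, then $p_i(x)=\delta_o$.

Order the vertices of $X$. For a simplex $\Delta=[x_0,\dots,x_j]$ of $X$, written in increasing order, define
$$P_i\Delta=p_i(x_0)\wedge\dots\wedge p_i(x_j),$$
$$\Pi_i\Delta=\sum_{l=0}^j(-1)^l\,p_i(x_0)\wedge\dots\wedge p_i(x_l)\wedge p_{i+1}(x_l)\wedge\dots\wedge p_{i+1}(x_j).$$
All factors have total mass one. Hence $P_i$ is a chain map, and the usual prism identity $\partial\Pi_i+\Pi_i\partial=P_{i+1}-P_i$ holds.

In the $l$-th term of $\Pi_i\Delta$, subtract $p_i(x_l)$ from the other $p_i$-factors and $p_{i+1}(x_l)$ from the other $p_{i+1}$-factors. The product is unchanged, and $j$ of its factors now have norm at most $C2^{-i}$. The same argument applies to $P_i\Delta$. Thus
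$$\|P_i\Delta\|+\|\Pi_i\Delta\|\le C2^{-ij}.\tag{5}$$
Both chains involve only vertices within distance $C2^i$ of $\Delta$. Also $\Pi_i\Delta=0$ if $i\ge1$ and $2^i\ge|\Delta|$.

So $Q=-\sum_{i\ge0}\sigma\Pi_i$ is a well-defined map $C_j(X)\to C_{j+1}(X)$ for $j\le k$. Let $z$ be a $j$-cycle, with coefficient sum zero if $j=0$. Then $\sigma P_0z=z$ and $P_iz=0$ for large $i$. Therefore $\partial Qz=z$. From (3)–(5) we get
$$\|Q\Delta\|\le C(1+|\Delta|),\qquad\operatorname{supp}Q\Delta\subset B(C+C|\Delta|)\qquad(j<k),\tag{6}$$
$$\|Q\Delta\|\le C\sum_{1\le2^i\le|\Delta|}\Phi(C2^i)\qquad(j=k).\tag{7}$$
The right side of (7) is thus a filling weight. With Lemma 4, this completes (b).

### Step 5. Proof of (c) and of the last assertion

If $\Phi\preceq g$ with $g>0$ and $g(R)/R^\varepsilon$ nondecreasing, summing a geometric series shows that the weight in (7) is $\preceq g$.

Now suppose $\Phi$ is bounded. We use a self-improvement argument; compare the result of [P]. For $S=\partial T$ and any $i$,
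$$S=\partial\Big(\sigma P_iT-\sum_{l<i}\sigma\Pi_lS\Big).$$
By (4) and (5), $\|\sigma P_iT\|\le C2^{-iq}2^{ik}\|T\|=C2^{-i}\|T\|$. Fix $i$ so that this factor is at most $1/2$. Taking the infimum over $T$ gives $\mathrm{Fill}(S)\le\frac12\mathrm{Fill}(S)+C_i\|S\|$. So a constant is a filling weight.

With Step 2 and Lemma 4, these two cases prove (c) and the last assertion.

### Step 6. Proof of (a)

Let $S$ be a real $k$-cycle, and truncate it around $o$. For $i\ge-1$, let $m_i$ be the norm of its part with $2^i<|\Delta|\le2^{i+1}$. By (1), for each $i\ge0$ there is an integer $r_i\in[2^i,2^{i+1})$ with $\|\partial S_{r_i}\|\le q2^{-i}m_i$. Put
$$Z_i=S_{r_i}-Q\,\partial S_{r_i},\qquad Z_{-1}=0 .$$
These are cycles, and $Z_i=S$ for large $i$. By (6), $Z_i-Z_{i-1}$ lies in $B(C2^i)$ and has norm at most $C(m_{i-1}+m_i)$. Hence
$$\mathrm{Fill}(S)\le C\sum_{i\ge0}c(C2^i)\,(m_{i-1}+m_i).$$
So $Cc(CR)$ is a filling weight, and Lemma 4 gives (a). ∎

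## 4. Proof of Theorem 2

If $\alpha$ is a 1-form, then $|\alpha\wedge\beta|\le|\alpha||\beta|$. To see this, evaluate on an orthonormal frame in which all vectors but the first lie in $\ker\alpha$.

For $R,\delta>0$, smoothing a Lipschitz function of $|x|$ gives a smooth $\chi:V\to[0,1]$ with $\chi=0$ on $B(R)$, $\chi=1$ outside $B(2R)$, and $|d\chi|\le(1+\delta)/R$. We call it a cutoff at scale $R$.

In (a) and (b), $\omega$ is an exact $q$-form with $|\omega|\le1$.

### Case (a)

For $j\ge0$, choose a primitive $\tau_j$ bounded on $B(2^{j+1}L)$ by $F_j=\mathrm{Cof}_q(2^{j+1}L)+1$. By hypothesis, $\tau_{j+1}-\tau_j=d\eta_j$ with $|\eta_j|\le2^{j+2}LF_{j+1}$ on $B(2^{j+1})$.

Let $\chi_j$ be a cutoff at scale $2^j$ with $\delta=1$. The locally finite sum $\tau=\tau_0+\sum_jd(\chi_j\eta_j)$ is a primitive of $\omega$. It equals $\tau_0$ on $B(1)$. For $2^j\le|x|\le2^{j+1}$,
$$\tau=(1-\chi_j)\tau_j+\chi_j\tau_{j+1}+d\chi_j\wedge\eta_j .$$
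There we have $|\tau(x)|\le(1+8L)F_{j+1}\le(1+8L)\big(\mathrm{Cof}_q(4L|x|)+1\big)$, as required.

### Case (b)

Choose $\lambda<1/6$ and $R_0>0$ such that $\mathrm{Cof}_q(R)<\lambda R$ for $R\ge R_0$. Choose $\delta>0$ with $\kappa=6\lambda(1+\delta)<1$. Put $R_j=2^jR_0$, and let $\chi_j$ be a cutoff at scale $R_j$. Choose primitives $\tau_j$ with
$$|\tau_j|\le\min\{\lambda R_{j+1},\ \mathrm{Cof}_q(R_{j+1})+1\}\quad\text{on }B(R_{j+1}).$$

Set $\tau=\tau_0+\sum_j\chi_j(\tau_{j+1}-\tau_j)$. It equals $\tau_0$ on $B(R_0)$. On the annulus $R_j\le|x|\le R_{j+1}$ it is a convex combination of $\tau_j$ and $\tau_{j+1}$, and
$$|\omega-d\tau|=|d\chi_j\wedge(\tau_{j+1}-\tau_j)|\le\frac{1+\delta}{R_j}\,\lambda(4R_j+2R_j)=\kappa .$$
Thus, everywhere, $|\omega-d\tau|\le\kappa$ and $|\tau(x)|\le g(|x|)$, where $g(R)=\mathrm{Cof}_q(4R+2R_0)+1$.

The error $\omega-d\tau$ is again exact, so we can iterate. This gives forms $\tau^{(n)}$ with
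$$|\tau^{(n)}(x)|\le\frac{g(|x|)}{1-\kappa},\qquad|\omega-d\tau^{(n)}|\le\kappa^n .$$
For every smooth chain $T$ we have $\int_T\omega=\lim_n\int_{\partial T}\tau^{(n)}$. So (D1) applies with $\varphi(x)=(1-\kappa)^{-1}\int_0^1g(|x|+t)\,dt$. It gives a cofilling function $\preceq\mathrm{Cof}_q$.

### Case (c)

Let $\Gamma$ be the deck group, and let $d$ be the valence of its Cayley graph. For an edge $e=xy$ write $|\nabla u(e)|=|u(x)-u(y)|$. We first prove that every finitely supported $u:\Gamma\to\mathbb R$ satisfies
$$\|u\|\le C\sum_e|\nabla u(e)|\,J(8|e|).\tag{8}$$
For $j\ge0$, let $A_j=\{2^j\le|x|<2^{j+1}\}$ and $m_j=\sum_{A_j}|u|$. We estimate $m_j$ in two ways.

*First estimate.* Summing over the level sets of $|w|$ gives $\|w\|\le J(R)\sum_e|\nabla w(e)|$ for $w$ supported in the $R$-ball. Apply this to $w=\chi u$. Here $\chi$ takes values in $[0,1]$, is $2^{1-j}$-Lipschitz, equals 1 on $A_j$, and vanishes unless $2^{j-1}<|x|<2^{j+2}$. With $I_j=(2^{j-1},2^{j+2}]$, we get
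$$m_j\le J(2^{j+2})\Big(\sum_{|e|\in I_j}|\nabla u(e)|+d\,2^{1-j}\sum_{|x|\in I_j}|u(x)|\Big).\tag{9}$$

*Second estimate.* We localize Żuk's averaging over geodesics [Z]. Fix a bi-infinite geodesic $(g_i)$ and an integer $\ell>\operatorname{diam}\operatorname{supp}u$. For $x\in A_j$ and $1\le n\le N$, the translate of the geodesic by $\gamma=xg_n^{-1}$ passes through $x$ at time $n$.

One of its two halves issuing from $x$ stays in $\{|y|\ge2^{j-1}\}$. Otherwise there would be points on opposite sides of $x$ whose distance is both less than and greater than $2^j$. The sum of $|\nabla u|$ over the first $\ell$ edges of this half is at least $|u(x)|$.

Now sum over $(x,n)$, and count how often a given edge occurs. Its position along the translated geodesic has at most $N+2\ell$ possible values. Each position allows at most two elements $\gamma$. Each translate meets $A_j$ at most $2^{j+2}$ times. Dividing by $N$ and letting $N\to\infty$ gives
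$$m_j\le2^{j+3}\sum_{|e|\ge2^{j-1}}|\nabla u(e)|.\tag{10}$$

*Combining the estimates.* Call $j$ good if $J(2^{j+2})\le2^j/(24d)$, and bad otherwise. Each number lies in at most three intervals $I_j$. So (9) gives
$$\sum_{j\text{ good}}m_j\le3\sum_e|\nabla u(e)|\,J(8|e|)+\tfrac14\|u\|.$$
Next sum (10) over the bad $j$. An edge $e$ receives total weight at most $2^{j_*+4}$, where $j_*$ is the largest bad index with $2^{j_*-1}\le|e|$. This weight is at most $CJ(2^{j_*+2})\le CJ(8|e|)$.

Finally, $\|u\|\le2\sum_jm_j+|\nabla u(e_0)|$ for an edge $e_0$ at the identity, and $J\ge1/d$. Absorbing the term $\frac12\|u\|$ proves (8).

*Passing to $V$.* Orient the $q$-simplices coherently. A $q$-chain $T$ is then a function on the vertices of the dual graph, and the coefficients of $\partial T$ are its differences across edges. Fix a $q$-simplex $\Delta_0$ and put $u(\gamma)=T(\gamma\Delta_0)$.

Choose an invariant family of dual paths of bounded length, joining each $q$-simplex to the orbit of $\Delta_0$, and joining orbit points that are adjacent in the Cayley graph. Summing along these paths gives
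$$\|T\|\le C\|u\|+C\|\partial T\|,\qquad\sum_e|\nabla u(e)|\,J(8|e|)\le C\sum_\Delta|\partial T(\Delta)|\,J(C|\Delta|).$$
By (8), $CJ(CR)$ is a filling weight. By Lemma 4, there is a cofilling function $\preceq J$.

Conversely, let $A$ realize $J(R)$. Let $T$ be the sum of the $A$-translates of a fixed set of orbit representatives of the $q$-simplices. Then $T$ lies in $B(CR)$, has volume at least $|A|/C$, and satisfies $\|\partial T\|\le C|\partial A|$. By Stokes' formula, every primitive of the volume form has supremum at least $J(R)/C$ on $B(CR)$. This proves all the assertions in case (c). ∎

## 5. Proof of Theorem 3

We build a $q$-dimensional group with a height function, in which the norm of a $q$-chain is at most a constant times its height range times the norm of its boundary. We then exhibit tall chains whose boundary lies almost entirely near the base point.

### 5.1. The group

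Let $F$ be the free group on $a,b_1,b_2$. Define an automorphism by $\psi(a)=a$ and $\psi(b_i)=a^ib_ia^i$, and put
$$M=\langle a,b_1,b_2,t\mid t^{-1}xt=\psi(x)\ \text{ for }x=a,b_1,b_2\rangle .$$
The relations can be rewritten as
$$[a,t]=1,\qquad b_i^{-1}(ta^i)\,b_i=ta^{-i}.\tag{11}$$
So $M$ is also an HNN extension of $\mathbb Z^2=\langle a,t\rangle$ with stable letters $b_1,b_2$.

Following Rips [R], let $\theta(b_1)=b_1b_2b_1b_2^2\cdots b_1b_2^{100}$, and obtain $\theta(b_2)$ by exchanging the two letters. Both words have length 5150. They do not commute, so $\theta$ is an injective endomorphism of $F(b_1,b_2)$. Put
$$H=\langle b_1,b_2,s\mid s^{-1}b_is=\theta(b_i),\ i=1,2\rangle .$$
Any subword of length 500 of a cyclic relator contains a complete block $(b_ib_{3-i}^{\,j}b_i)^{\pm1}$ with $j\ge2$, and this block determines its position. So the presentation satisfies $C'(1/6)$. By Dehn's algorithm, a loop of length $n$ in $H$ has area at most $n$.

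Let $G_1=M*_{F(b_1,b_2)}H$, presented by the union of the two presentations, and let $Y_1$ be its Cayley complex.

Let $z_1,\dots,z_{q-2}$ be a basis of $\mathbb Z^{q-2}$. We obtain $G$ from $G_1\times\mathbb Z^{q-2}$ by adjoining the following stable letters:

- a letter $t'$ with $t'^{-1}xt'=\psi(x)$ for $x=a,b_1,b_2$;
- for each $g\in\{a,t',z_1,\dots,z_{q-2}\}$, a letter $y_g$ with $y_g^{-1}gy_g=g^2$.

Each HNN extension in the construction of $G_1$ from $F$, and of $G$ from $G_1\times\mathbb Z^{q-2}$, is along a finitely generated free group. It is realized by attaching the cylinder over a graph along $\pi_1$-injective maps, which preserves asphericity. So $Y_1$ is contractible. Likewise $G$ has a finite classifying complex, obtained from $(Y_1/G_1)\times(S^1)^{q-2}$ by attaching cells of dimension at most 2.

Let $Y$ be the universal covering of this complex. It is contractible and $q$-dimensional. Since $q\ge3$, its $q$-cells lie in disjoint copies of $Y_1\times\mathbb R^{q-2}$. In both $Y_1$ and $Y$, a top-dimensional chain is the unique filling of its boundary.

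The *height* $h:G\to\mathbb Z$ is the homomorphism sending $t$ to 1 and all other generators to 0.

### 5.2. The linear bound

**Lemma 6.** *Let $\gamma$ be a simple loop in the Cayley graph of $M$, with $\nu$ edges labelled $a$ or $t$. Then $\gamma$ has length at most $5\nu$. If $|h|\le R$ on $\gamma$, where $R\ge1$, then $\gamma$ bounds a 2-chain of norm at most $CR\nu$.*

*Proof.* Apply Britton's lemma repeatedly to (11). It matches the $b$-edges of $\gamma$ in non-crossing pairs. Each pair forms the two ends of a corridor of 2-cells, whose sides are labelled $(ta^i)^n$ and $(ta^{-i})^n$ for some $i$ and $n$. Since $\gamma$ is simple, $n\ne0$.

The corridors cut a disc bounded by $\gamma$ into regions. The regions are the vertices of a tree whose edges are the corridors. The boundary of each region is a closed polygon in a coset of $\mathbb Z^2$. Its sides are corridor sides and $a$- or $t$-edges of $\gamma$.

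Consider a region with no $a$- or $t$-edge of $\gamma$. It cannot have degree 0 in the tree, and it cannot have degree 1 because $n\ne0$. If it had degree 2, its two sides would be opposite vectors. The four directions $ta^{\pm1},ta^{\pm2}$ are pairwise non-parallel, so both sides would have the same type. At a common endpoint, $\gamma$ would then traverse the same $b$-edge twice, which is impossible.

So at most $\nu$ vertices of the tree have degree at most 2. The tree therefore has fewer than $2\nu$ edges, and $\gamma$ has length at most $5\nu$. Each corridor has at most $2R$ cells, so the corridors contribute at most $4R\nu$ to the filling.

It remains to fill the polygons. Identify each coset with $\mathbb Z^2\subset\mathbb R^2$, with $a$ horizontal and $h$ as second coordinate. The norm of the filling of a lattice loop is the integral of the absolute value of its winding number. Replace each corridor side by a straight segment. This changes the sum of these integrals by at most twice the number of corridor cells. The two straightened sides of a corridor have the same Euclidean length, namely $|n|\sqrt{1+i^2}$.

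Choose a root of the tree. For a polygon $P$, let $v$ run over its oriented sides other than the one facing the root, and put $e_P=\sum v$. If $P$ is not the root, then $|e_P|$ is the length of the side facing the root, and we put $u=e_P/|e_P|$. At the root $e_P=0$, and we take $u=(0,1)$.

Slide $P$ parallel to $u$ onto the line $h=0$. Each point moves by at most $\sqrt5R$, and the side facing the root sweeps no area. Hence
$$\int|\mathrm{wind}_P|\le\sqrt5R\sum_v|\det(v,u)|\le CR\sum_v\big(|v|-v\cdot u\big)=CR\Big(\sum_v|v|-|e_P|\Big).$$
The second inequality holds because only finitely many directions occur for $u$ and $v$.

Now sum over $P$. The contributions of the two sides of each corridor cancel, and what remains is $CR\nu$. ∎

**Lemma 7.** *Let $T$ be a real 2-chain in $Y_1$ with $|h|\le R$ on the support of $S=\partial T$, where $R\ge1$. Then $\|T\|\le CR\|S\|$.*

*Proof.* Write $T=T_M+T_H$ according to the type of the relators, and put $z=\partial T_M$. The relators of $H$ involve neither $a$ nor $t$. So $z$ and $S$ agree on the $a$- and $t$-edges.

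Decompose $z=\sum\lambda_j\gamma_j$ into simple loops, with $\lambda_j>0$ and without cancellation. Each $\gamma_j$ lies in a coset of $M$. If it has $\nu_j$ edges labelled $a$ or $t$, then $\sum\lambda_j\nu_j\le\|S\|$.

By Lemma 6, $\nu_j\ge1$ and $\|z\|\le5\|S\|$. Since $b$-edges preserve height, $|h|\le R$ on each $\gamma_j$. Lemma 6 and the uniqueness of fillings give $\|T_M\|\le CR\|S\|$.

The cycle $\partial T_H=S-z$ lies in cosets of $H$ and has norm at most $6\|S\|$. Decompose it into loops in the same way. Dehn's algorithm and the uniqueness of fillings give $\|T_H\|\le6\|S\|$. ∎

By translation, Lemma 7 also holds with $h$ replaced by $h$ plus an integer.

Let $T$ be a $q$-chain of $Y$ whose boundary lies in $B(R)$, so that $|h|\le R$ on its boundary. In each copy of $Y_1\times\mathbb R^{q-2}$, write $T=\sum_\kappa T_\kappa\times\kappa$, where $\kappa$ runs over the unit $(q-2)$-cubes. The part of $\partial T$ on cells of the form $(\text{edge})\times\kappa$ is $\partial T_\kappa\times\kappa$. Lemma 7 therefore gives $\|T\|\le CR\|\partial T\|$.

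Cubes of side $R$ in $\langle a,t\rangle\times\mathbb Z^{q-2}$ give the reverse bound on $c_Y$. Thus
$$c_Y(R)\asymp R.\tag{12}$$

### 5.3. No filling weight is polynomially bounded

Fix $n,N\ge2$. Let $W=\theta^n(b_1)$, a positive word of length $L=5150^n$.

Start with the $b_1$-edge issuing from $t^{-N}s^{-n}$. Attach $n$ successive $s$-corridors, reaching the path from $t^{-N}$ labelled $W$. Then attach $N$ successive $t$-corridors, reaching the path $\pi$ from the identity labelled $\psi^N(W)$. Let $D$ be the resulting 2-chain. Its boundary consists of $\pi$ and a path of length $2(N+n)+1$.

The word $\psi^j(W)$ is positive, so it traces an embedded path. Its length lies between $(1+2j)L$ and $(1+4j)L$. Different $t$-corridors lie at different heights, so their cells do not cancel. The $s$-corridors have at most $L$ cells in total. Hence
$$N^2L\le\|D\|\le CN^2L,\qquad\|\pi\|\le5NL .$$

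We next locate $D$ in the metric of $G$. A prefix of $\theta^l(b_1)$ has the form $\theta(w)w'=s^{-1}wsw'$, where $w$ is a prefix of $\theta^{l-1}(b_1)$ and $w'$ has at most 5150 letters. By induction, for $l\le n$ such a prefix has length at most $Cn$ in $G$.

For $j\le N$, a prefix of $\psi^j(W)$ represents an element
$$\psi^j(w)\,a^e=t'^{-j}\,w\,t'^j\,a^e,$$
where $w$ is a prefix of $W$ and $|e|\le2N$. The relations $y_g^{-1}gy_g=g^2$ give $|g^e|\le C\log(2+|e|)$. So this element has length at most $C(n+\log N)$. Consequently
$$\operatorname{supp}\pi\subset B\big(C(n+\log N)\big),\qquad\operatorname{supp}D\subset B\big(C(N+n)\big).$$

Put $\Lambda=N^2L$ and $T=D\times[0,\Lambda]^{q-2}$. The vertices of the cube have length at most $C\log\Lambda\le C(n+\log N)$ in $G$. By uniqueness of fillings, $\mathrm{Fill}(\partial T)=\|T\|\ge N^2L\Lambda^{q-2}$.

The boundary of $T$ has two parts. The part $\pi\times[0,\Lambda]^{q-2}$ has norm at most $5NL\Lambda^{q-2}$ and lies in $B(C(n+\log N))$. The rest lies in $B(C(N+n))$ and has norm at most
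$$C(N+n)\Lambda^{q-2}+C\|D\|\Lambda^{q-3}\le C'(N+n)\Lambda^{q-2}.$$
Every filling weight $f$ of $Y$ therefore satisfies
$$N\le5f\big(C(n+\log N)\big)+C\,5150^{-n}\,\frac{N+n}{N}\,f\big(C(N+n)\big).\tag{13}$$

Suppose $f(R)=O(R^d)$ for an integer $d\ge1$, and take $N=n^{d+1}$. As $n\to\infty$, the right side of (13) is $O(n^d)$. This is a contradiction.

### 5.4. Conclusion

Embed a finite simplicial classifying complex of $G$ in a Euclidean space of large dimension, and take the boundary of a smooth regular neighbourhood. By general position, this closed manifold has fundamental group $G$ and a $q$-connected universal covering $V$. Let $X$ be a lifted triangulation.

**Proof of (a).** This follows from (12) and Lemmas 4 and 5.

**Proof of (b).** By §5.3 and Lemma 5, no filling weight of $X$ is polynomially bounded.

Let $\mathcal B$ be the Banach space of bounded $q$-cochains that vanish on cycles, that is, of bounded coboundaries. For $d\in\mathbb N$, let $\mathcal B_d$ consist of those having a primitive $u$ with $|u(\Delta)|\le d|\Delta|^d$. The set $\mathcal B_d$ is convex and symmetric, and it is closed by a diagonal argument.

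If $\mathcal B_d$ had an interior point, it would contain a ball around 0. The Hahn–Banach argument at the start of Lemma 4 would then give a polynomial filling weight. So by Baire's theorem, some $b\in\mathcal B$ lies in no $\mathcal B_d$.

The form $\mathcal Wb$ is bounded and exact. Integrating a primitive of polynomial growth over simplices would place $b$ in some $\mathcal B_d$. Hence no such primitive exists.

**Proof of (c).** By finite-dimensional linear algebra, there is a nondecreasing $K(R)$ such that every $k$-chain $S'$ in $B(R)$ is within distance $K(R)\|\partial S'\|$ of a cycle in $B(R)$.

Take any integers $0=R_0<R_1<\cdots$. Given a $k$-cycle $S$, let $m_i$ be the norm of its part with $R_{i-1}<|\Delta|\le R_i$. By (1), there are cycles $Z_i$ in $B(R_i)$ with
$$\|Z_i-S_{R_i}\|\le qK(R_i)\,m_{i+1}.$$
Here $Z_0=0$, and $Z_i=S$ for large $i$. Filling the differences $Z_i-Z_{i-1}$ gives
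$$\mathrm{Fill}(S)\le\sum_{i\ge1}\big(1+2qK(R_{i-1})\big)\,c(R_i)\,m_i .$$
Thus the function $f$ equal to $(1+2qK(R_{i-1}))\,c(R_i)$ on $(R_{i-1},R_i]$ is a filling weight.

Now let $f_0$ be any filling weight. It is not polynomially bounded. So we can inductively choose integers $\rho_i$ with
$$\rho_i>R_{i-1}+1+2qK(R_{i-1}),\qquad f_0(\rho_i)\ge\rho_i^4,$$
and put $R_i=\rho_i^2$. Since $c(R)\le CR$, the resulting weight satisfies $f(\rho_i^2)\le C\rho_i^3$. Hence $f_0\not\preceq f$.

So there is no smallest filling weight. By Lemma 4, there is no smallest cofilling function. ∎

**Remark.** For $q\ge3$, the formula in Theorem 1(c) also fails if hypotheses (E) and (N) are simply omitted. Adjoin to $\mathbb Z^q$ a letter $y_g$ with $y_g^{-1}gy_g=g^2$ for each basis element $g$. All $q$-cells lie in disjoint copies of $\mathbb R^q$, so $\mathrm{FV}_q(v)\asymp v^{q/k}$ and $\Phi(R)\asymp R$. But a cube of side $2^R$ lies in $B(CR)$, so $\mathrm{Cof}_q(R)\succeq2^R$.
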